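\documentclass[10pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\ReB}{\operatorname{Re}}
\newcommand{\ReC}{\operatorname{Re}_{\mathbb{C}}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\MZ}{\mathbf{M}\mathbb{Z}}
\newcommand{\MQ}{\mathbf{M}\mathbb{Q}}
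\newcommand{\MF}{\mathbf{M}\mathbb{F}_2}
\newcommand{\HF}{\mathbf{H}\underline{\mathbb{F}_2}}
\newcommand{\MGL}{\mathbf{MGL}}
\newcommand{\KGL}{\mathbf{KGL}}
\newcommand{\KQ}{\mathbf{KQ}}
\newcommand{\kgl}{\mathbf{kgl}}
\newcommand{\kq}{\mathbf{kq}}
\newcommand{\EC}{EC_{2+}}
\newcommand{\tEC}{\widetilde{E}C_2}

\begin{document}
\title{Convergence of the $C_2$-effective spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the target of the $C_2$-effective spectral sequence. For every bounded below $\bbR$-motivic spectrum $X$, it is the $C_2$-equivariant Betti realization of the $\rho$-completion of $X$. For very effective $X$, it is the $\eta$-completion of the realization exactly when the mod $2$ motivic homology of $X$ is derived $\rho$-complete. The convergence is then strong under a finiteness condition which holds for all spectra of finite type. For arbitrary $X$, realization commutes with slice completion after completing at any prime. Integrally it does not, even when $X$ is slice complete.
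\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $C_2$-effective spectral sequence turns information about motivic slices into information about RO$(C_2)$-graded homotopy groups. In this paper, we determine what it converges to. The answer holds integrally for every bounded below $\bbR$-motivic spectrum, with no cellularity or finiteness assumption.

The spectral sequence was introduced by Kong \cite{Kong}. It comes from applying the $C_2$-equivariant Betti realization $\ReB$ to the slice cotower $f^qX$ of an $\bbR$-motivic spectrum $X$, and it has the form
\[
E_1^{s,q,w}=\pi_{s,w}\ReB(s_qX)\Longrightarrow \pi_{s,w}\,ec(X),\qquad ec(X):=\lim_q\ReB(f^qX).
\]
The spectrum $ec(X)$ is called the effective completion. Since $\ReB$ need not preserve limits, it is not clear how to recognize $ec(X)$, even when the motivic slice tower converges. Kong's main theorem does this for very effective Hermitian $K$-theory $\kq$: the spectral sequence converges strongly to the homotopy of $\ReB(\kq)^\wedge_\eta$. Her proof rests on the identification $\kq/\eta\simeq\kgl$, and on Heard's theorem \cite{Heard} that the slice tower of $\kgl$ realizes to an equivariant slice tower.

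We prove that the general answer involves $\rho$ rather than $\eta$. For every bounded below $X$, there is a natural equivalence
\[
ec(X)\simeq \ReB(X^\wedge_\rho)
\]
(Theorem \ref{thm:main}). The same holds for $\KGL$, for $\KQ$, and for all $\eta$-periodic spectra. For a completely arbitrary $X$, we give a necessary and sufficient condition for $\ReB X\to ec(X)$ to be an equivalence at a given prime (Theorem \ref{thm:prime}).

We then find exactly when the $\eta$-completion is the target. If $X$ is very effective, then
\[
ec(X)\simeq (\ReB X)^\wedge_\eta\quad\Longleftrightarrow\quad H_{*,*}(X;\bbF_2)\text{ is derived $\rho$-complete}
\]
(Theorem \ref{thm:eta}). The convergence to $ec(X)$ is strong as soon as, in each coweight, all but finitely many of these homology groups are finite (Theorem \ref{thm:strong}). In particular, Kong's convergence theorem holds with $\kq$ replaced by any very effective spectrum of finite type, such as the sphere, $\MGL$, or a smooth real variety (Corollary \ref{cor:ft}). It fails for the wedge of the spheres $S^{n,n}$, $n\geq 0$. Without the finiteness condition, strong convergence can fail, and we do not characterize it in that case.

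Kong also points out that $ec(X)$ might differ from the realization of the slice completion $sc(X)$. Accordingly, her notion of effective completeness asks separately that $X$ be slice complete and that $\ReB X\simeq ec(X)$. We settle how these are related. For every $X$, the map $\ReB(sc(X))\to ec(X)$ is an equivalence on geometric fixed points and after completing at any prime (Theorem \ref{thm:sc}). It need not be an equivalence, even for very effective $X$ (Proposition \ref{prop:exA}). Slice completeness implies $\ReB X\simeq ec(X)$ when $X$ is bounded below (Corollary \ref{cor:complete}), but not in general (Theorem \ref{thm:exB}).

Several earlier results are close to ours. On the motivic side, R\"ondigs, Spitzweck and \O stv\ae r \cite{RSO} identified the slice completion of a cell spectrum of finite type with its $\eta$-completion. The role of $\rho$ is due to Bachmann, Elmanto and \O stv\ae r \cite{BEO}, and to Bachmann and Hopkins \cite[Section 5]{BH}. Over fields of finite virtual cohomological dimension, they prove slice convergence for bounded below spectra after completing at a prime and at $\rho$. These results concern the tower before realization.

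To pass to the realized tower, we compare maps into an effective spectrum with maps into its realization (Proposition \ref{prop:compare}). With finite coefficients, this comparison is due to Levine \cite{Lev14} over $\bbC$. Over $\bbR$, Heller and Ormsby \cite{HO16} proved it for motives and anticipated the extension to spectra. Burklund, Hahn and Senger \cite[Proposition 4.8]{BHS} proved it for Artin--Tate modules over the $2$-complete sphere. For related results on realization and completion, see \cite{BS} and \cite{HO18}. The observation which gives integral statements here is that multiplication by $\rho$ kills the error in this comparison.

\subsection{Organization}
In Section \ref{sec:filtration}, we recall the filtration and prove the comparison. In Section \ref{sec:ec}, we identify the effective completion. Section \ref{sec:conv} treats the $\eta$-completion and strong convergence. Section \ref{sec:ex} contains the two rational counterexamples.

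\subsection{Notation and conventions}
We work in stable $\infty$-categories. Our gradings are those of \cite{Kong}:
\begin{itemize}
\item The motivic sphere $S^{s,w}$ has weight $w$ and coweight $s-w$. We write $S=S^{0,0}$.
\item The $C_2$-equivariant sphere $S^{(s-w)+w\sigma}$ is also written $S^{s,w}$.
\end{itemize}
We use the following notation:
\begin{itemize}
\item $\map(-,-)$ is the mapping spectrum, $F(-,-)$ is the internal function object, and $K^\vee=F(K,S)$. The suspension spectrum of a smooth scheme $Y$ is written $Y_+$.
\item $U$ and $\Phi$ are the underlying spectrum and the geometric fixed points of a $C_2$-spectrum. Complex realization is $\ReC$, so $U\ReB X\simeq\ReC X_\bbC$.
\item $H_{s,w}X=\pi_{s,w}(\MF\wedge X)$ is mod $2$ motivic homology. We have $\ReB\MF\simeq\HF$ by \cite{HO16}.
\item $\rho\in\pi_{-1,-1}S$ and $\eta\in\pi_{1,1}S$ are the usual elements, with signs such that $\omega=2+\rho\eta$ satisfies $\omega\rho=\omega\eta=0$ \cite{Mor12}. We have $\ReB S[\rho^{-1}]\simeq\tEC$. On geometric fixed points, $\rho$ is a unit, $\omega=0$ and $\eta=\pm2$.
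\item For $x\in\pi_{*,*}S$, the completion $X^\wedge_x$ is the cofiber of $F(S[x^{-1}],X)\to X$. A spectrum is $x$-periodic if $x$ acts invertibly on it.
\item A bigraded module is \emph{derived $x$-complete} if each tower of homogeneous components given by repeated multiplication by $x$ has $\lim=\lim^1=0$. For $x=\rho$, these are the towers $\{M_{c+q,q}\}_q$ with $c\in\bbZ$.
\end{itemize}

\section{The $C_2$-effective filtration}\label{sec:filtration}

\subsection{The motivic effective filtration}\label{subsec:motivic}

A motivic spectrum is \emph{$q$-effective} if it lies in the localizing subcategory generated by the $\Sigma^{0,q}Y_+$ with $Y$ smooth. Effective means $0$-effective. We write $f_qX\to X$ for the $q$-effective cover \cite{Voe}, and set
\[
f^qX=X/f_{q+1}X,\qquad s_qX=f_qX/f_{q+1}X,\qquad sc(X)=\lim_qf^qX.
\]
The functors $f_q$ preserve colimits, and $\colim_{q\to-\infty}f_qX\simeq X$. We say that $X$ is \emph{slice complete} if $X\simeq sc(X)$.

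A spectrum is \emph{$c$-connective} if its homotopy sheaves $\underline{\pi}_{s,w}$ vanish for $s-w<c$. It is \emph{bounded below} if it is $c$-connective for some $c$, and \emph{very effective} if it is effective and $0$-connective. Connectivities add under smash products. We use the following standard facts in characteristic zero.
\begin{enumerate}
\item The very effective spectra are generated under colimits and extensions by the $Y_+$. An effective spectrum $E$ is very effective if and only if $\underline{\pi}_{s,0}E=0$ for $s<0$ \cite[Proposition 4]{Bac17}.
\item Smooth projective schemes generate the effective spectra as a localizing subcategory, and compact spectra are dualizable \cite{Riou}. Every compact spectrum is bounded below and $q$-effective for some $q$.
\item The unit $S\to\MZ$ identifies $\MZ$ with $s_0S$ \cite{Lev08}, and $\underline{\pi}_{n,n}S=\underline{K}^{MW}_{-n}$ \cite{Mor12}.
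\end{enumerate}

\begin{defn}
A motivic spectrum $X$ is \emph{of finite type} if for every $n$ there is a map $K\to X$ with $K$ compact and with $n$-connective cofiber.
\end{defn}

The Schubert cells show that $\MGL$ is of finite type. The spectra $\MZ$ and $\kgl$ are quotients of $\MGL$ by sequences of elements whose coweights tend to infinity \cite{Hoy,Spi}. So they are of finite type, and so is $\MF$.

\subsection{The $C_2$-effective tower}

Realization $\ReB\colon\SH(\bbR)\to\SH_{C_2}$ is symmetric monoidal and preserves colimits \cite{HO16}.

\begin{defn}
For $X\in\SH(\bbR)$, set $L(X)=\lim_q\ReB(f_qX)$. There is a cofiber sequence
\[
L(X)\to\ReB X\to ec(X).
\]
\end{defn}

We often use the sequence $\EC\to S\to\tEC$. If $Y$ is a $C_2$-spectrum with $UY$ $d$-connective, then
\begin{equation}\label{eq:isotropy}
\pi_{s,w}(\EC\wedge Y)=0\quad\text{and}\quad\pi_{s,w}Y\cong\pi_{s-w}\Phi Y\qquad\text{for }s<d.
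\end{equation}

\begin{lemma}\label{lem:conn}
Let $X$ be $c$-connective. Then $f_qX$, $f^qX$ and $\Phi\ReB f_qX$ are $c$-connective, and $U\ReB f_qX$ is $(q+c)$-connective.
\end{lemma}

\begin{proof}
By fact (1), $\Sigma^{-q-c,-q}f_qX\simeq f_0(\Sigma^{-q-c,-q}X)$ is very effective. The functors $U\ReB$ and $\Phi\ReB$ take the generators $Y_+$, and hence all very effective spectra, to connective spectra.
\end{proof}

\begin{lemma}\label{lem:underlying}
If $f_n(X/\eta)$ is bounded below for some $n$, then $UL(X)\simeq0$. This applies whenever $X$ is bounded below.
\end{lemma}

\begin{proof}
As in \cite[Section 2.3]{Kong}, we use the cofiber sequences
\[
s_q(\Sigma^{1,1}X)\to(f_qX)/\eta\to f_q(X/\eta).
\]
Any map from a $(q+1)$-effective spectrum to a $q$-th slice is null. So the left-hand tower has null transition maps, and $L(X)/\eta\simeq L(X/\eta)$. By Lemma \ref{lem:conn}, the connectivity of $U\ReB f_q(X/\eta)$ tends to infinity. Hence $UL(X)/\eta\simeq 0$. The classical Hopf map is nilpotent, so $UL(X)\simeq0$.
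\end{proof}

\subsection{Betti realization of effective spectra}

\begin{defn}
For $K,E\in\SH(\bbR)$, let $\Delta(K,E)$ be the fiber of the realization map
\[
\map(K,E)\to\map(\ReB K,\ReB E).
\]
We abbreviate $\Delta(S,E)$ to $\Delta(E)$.
\end{defn}

The functor $\Delta(-)$ preserves colimits. By fact (1), it takes very effective spectra to $(-1)$-connective spectra. If $K$ is compact, then $\Delta(K,E)\simeq\Delta(K^\vee\wedge E)$. We need the following three theorems.

\begin{thm}[{Heller--Ormsby \cite[Theorem 4.19]{HO16}}]\label{thm:HO}
If $E$ is effective and $n>1$, then $\Delta(\MZ/n\wedge E)\simeq0$.
\end{thm}

It suffices to know this for $E=Y_+$ with $Y$ smooth projective, by fact (2).

\begin{thm}[Bachmann \cite{Bac18}]\label{thm:Bac}
The functor $\Phi\ReB$ restricts to an equivalence from $\rho$-periodic $\bbR$-motivic spectra to classical spectra.
\end{thm}

\begin{thm}[{Bachmann--Hopkins \cite[Theorem 5.1]{BH}}]\label{thm:BH}
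If $E\in\SH(\bbR)$ is very effective, then $E/2$ is $\eta$-complete.
\end{thm}

\begin{lemma}\label{lem:periodic}
Let $E$ be $\rho$-periodic. Then $E$ is $q$-effective for every $q$, $U\ReB E\simeq0$, and $\Delta(E)\simeq0$.
\end{lemma}

\begin{proof}
The $\rho$-periodic spectra are generated under colimits by the spectra $\Sigma^{s,w}Y_+[\rho^{-1}]=\colim_n\Sigma^{s+n,w+n}Y_+$, which are $q$-effective for every $q$. We have $\ReB E\simeq\tEC\wedge\ReB E$. So $U\ReB E\simeq 0$ and $\map(S,\ReB E)\simeq\Phi\ReB E$. The latter agrees with $\map(S[\rho^{-1}],E)\simeq\map(S,E)$ by Theorem \ref{thm:Bac}.
\end{proof}

The next proof uses the $\MZ$-based Adams tower; compare \cite{Man} for its relation to $\eta$-completion.

\begin{lemma}\label{lem:modeta}
If $E$ is very effective and $p$ is a prime, then $\Delta(E/(p,\eta))\simeq0$.
\end{lemma}

\begin{proof}
Let $N=E/(p,\eta)$, and let $I=f_1S$ be the fiber of $S\to\MZ$. The map $\eta$ lifts to $S^{1,1}\to I$. The spectrum $\Sigma^{-1,-1}I\simeq f_0S^{-1,-1}$ is very effective. On $\underline{\pi}_{0,0}$, the map $S\to\Sigma^{-1,-1}I$ is the surjection $\eta\colon\underline{K}^{MW}_0\to\underline{K}^{MW}_{-1}$. By fact (1), the cofiber of $S^{1,1}\to I$ is therefore effective and $1$-connective. The same then holds for the cofiber $C$ of $S^{2,2}\to I\wedge I$.

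Let $G$ be very effective. By Theorem \ref{thm:HO}, applied twice, the map
\[
I\wedge I\wedge G\wedge N\to G\wedge N
\]
becomes an equivalence under $\Delta$. It factors through $C\wedge G\wedge N$, because $\eta^2$ is null on $S/\eta$. Hence $\Delta(G\wedge N)$ is a retract of $\Delta(C\wedge G\wedge N)$. By induction, $\Delta(N)$ is a retract of the $(m-1)$-connective spectrum $\Delta(C^{\wedge m}\wedge N)$ for every $m$. So it vanishes.
\end{proof}

\begin{prop}\label{prop:compare}
Let $E$ be $w$-effective, and let $K$ be $S^{s,w}$ or $\Sigma^{s,w}\Spec(\bbC)_+$. Then $\omega$ and all positive integers act invertibly on $\Delta(K,E)$. Consequently, the map
\[
\rho\colon\Delta(S^{s,w},E)\to\Delta(S^{s-1,w-1},E)
\]
is null.
\end{prop}

\begin{proof}
The last statement follows from the first and the relation $\omega\rho=0$. Since $\Spec(\bbC)_+$ is self-dual, $K^\vee\wedge E$ is effective. So we may assume that $K=S$, and then, by passing to generators, that $E$ is very effective.

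Recall that a $2$-periodic spectrum $A$ splits as $A^+\vee A^-$ by the idempotent $\omega/2$. On $A^+$ we have $\omega=2$ and $\eta=0$. On $A^-$ we have $\rho\eta=-2$. Thus $A^-$ is $\rho$-periodic, and $\Delta(A^-)\simeq0$ by Lemma \ref{lem:periodic}.

Let $p$ be odd. Then $(E/p)^+$ is a retract of $E/(p,\eta)$, so $\Delta(E/p)\simeq0$ by Lemma \ref{lem:modeta}.

Let $p=2$. By Lemma \ref{lem:modeta}, all maps in the tower
\[
\cdots\xrightarrow{\eta}\Delta(\Sigma^{2,2}E/2)\xrightarrow{\eta}\Delta(\Sigma^{1,1}E/2)\xrightarrow{\eta}\Delta(E/2)
\]
are equivalences. So $\Delta(E/2)$ is the fiber of
\[
\lim_k\map(S,\Sigma^{k,k}E/2)\to\lim_k\map(S,\Sigma^{k,k}\ReB E/2).
\]
The source vanishes by Theorem \ref{thm:BH}. In the target, $\pi_j$ of the $k$-th term is $\pi_j(\Phi\ReB E/2)$ for $k>j$, by \eqref{eq:isotropy}. The transition maps are $\pm2$, and this group is killed by $4$. So the target vanishes as well.

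We have shown that $\Delta(E)$ is rational. Hence $\Delta(E)\simeq\Delta(E[1/2])\simeq\Delta(E[1/2]^+)$, where $\omega$ acts as $2$.
\end{proof}

\section{The effective completion}\label{sec:ec}

\subsection{Effective completion and $\rho$-completion}

We first compute the $\rho$-periodic part of $L(X)$. No assumption on $X$ is needed.

\begin{prop}\label{prop:key}
For every $X\in\SH(\bbR)$, there is a natural equivalence
\[
\map(S[\rho^{-1}],X)\simeq\map(\tEC,L(X)).
\]
\end{prop}

\begin{proof}
Consider the maps of towers
\[
\map(S^{q,q},X)\longleftarrow\map(S^{q,q},f_qX)\longrightarrow\map(S^{q,q},\ReB f_qX),
\]
with transition maps induced by $\rho\colon S^{q,q}\to S^{q+1,q+1}$ and by $f_{q+1}\to f_q$. The left map is a levelwise equivalence, since $S^{q,q}$ is $q$-effective. The fiber of the right map is the tower with transition maps
\[
\Delta(S^{q+1,q+1},f_{q+1}X)\xrightarrow{\rho}\Delta(S^{q,q},f_{q+1}X)\to\Delta(S^{q,q},f_qX).
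\]
These are null by Proposition \ref{prop:compare}. So the three towers have the same limit. The limit on the left is $\map(S[\rho^{-1}],X)$. By cofinality of the diagonal, the limit on the right is
\[
\lim_k\lim_q\map(S^{k,k},\ReB f_qX)\simeq\map(\tEC,L(X)).\qedhere
\]
\end{proof}

The fiber of $X\to X^\wedge_\rho$ is $\rho$-periodic. By Lemma \ref{lem:periodic}, this map is an equivalence under every $f^q$. We obtain a natural map
\[
\theta_X\colon\ReB(X^\wedge_\rho)\to ec(X^\wedge_\rho)\simeq ec(X).
\]

\begin{thm}\label{thm:main}
For every $X\in\SH(\bbR)$, the fiber of $\theta_X$ is $F(\EC,L(X))$. If $X$ is bounded below, or more generally if $f_n(X/\eta)$ is bounded below for some $n$, then $\theta_X$ is an equivalence
\[
\ReB(X^\wedge_\rho)\simeq ec(X).
\]
\end{thm}

\begin{proof}
The fiber of $\theta_X$ is $L'=L(X^\wedge_\rho)$. The spectrum $F(\tEC,L')$ has trivial underlying spectrum. By Proposition \ref{prop:key}, its fixed points are $\map(S[\rho^{-1}],X^\wedge_\rho)\simeq0$. Hence $L'\simeq F(\EC,L')$.

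By Lemma \ref{lem:periodic}, the map $U\ReB f_qX\to U\ReB f_q(X^\wedge_\rho)$ is an equivalence for every $q$. So $L(X)\to L'$ is an underlying equivalence, which proves the first statement. The second follows from Lemma \ref{lem:underlying}.
\end{proof}

\begin{rmk}
The more general hypothesis holds for $\eta$-periodic spectra. It holds for $\KGL$, because $f_0\KGL=\kgl$ is very effective, and for $\KQ$, because $\KQ/\eta\simeq\KGL$ \cite{ARO}.
\end{rmk}

\begin{cor}\label{cor:complete}
Suppose that $f_n(X/\eta)$ is bounded below for some $n$. Then $\ReB X\to ec(X)$ is an equivalence if and only if $\pi_{*,*}X$ is derived $\rho$-complete. This is the case if $X$ is slice complete.
\end{cor}

\begin{proof}
Since $UL(X)\simeq0$, we have $L(X)\simeq0$ if and only if $\map(\tEC,L(X))\simeq0$. Now use Proposition \ref{prop:key} and the Milnor sequence. For the last statement, note that $\map(S[\rho^{-1}],f^qX)\simeq0$ for every $q$, by Lemma \ref{lem:periodic}.
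\end{proof}

At a prime, the hypothesis on $X$ can be dropped. Levine \cite[Theorem 7.1]{Lev14} proved that for a prime $p$ and an effective $E\in\SH(\bbC)$, realization is an equivalence
\begin{equation}\label{eq:levine}
\map(S/p,E)\simeq\map(S/p,\ReC E).
\end{equation}
In particular, there is a unique class $\tau\colon S/p\to\Sigma^{0,1}S/p$ over $\bbC$ which realizes to the identity. Write $\pi_{s,w}(X;\bbZ/p)=[\Sigma^{s,w}S/p,X]$.

\begin{thm}\label{thm:prime}
Let $X\in\SH(\bbR)$ be arbitrary and let $p$ be a prime. The map $\ReB X\to ec(X)$ is an equivalence after $p$-completion if and only if both of the following hold:
\begin{enumerate}
\item $\pi_{*,*}(X;\bbZ/p)$ is derived $\rho$-complete.
\item $\pi_{*,*}(X_\bbC;\bbZ/p)$ is derived $\tau$-complete.
\end{enumerate}
\end{thm}

\begin{proof}
The spectrum $L(X)/p$ vanishes if and only if $\map(\tEC,L(X)/p)$ and $UL(X)/p$ both vanish. The first condition is (1), by Proposition \ref{prop:key}. Base change to $\bbC$ commutes with $f_q$, so \eqref{eq:levine} gives
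\[
\lim_q\map(\Sigma^{0,q}S/p,X_\bbC)\simeq\lim_q\map(\Sigma^{0,q}S/p,f_qX_\bbC)\simeq\map(S/p,UL(X)),
\]
where the limits are taken along $\tau$. So the second condition is (2).
\end{proof}

\subsection{Effective completion and slice completion}

\begin{thm}\label{thm:sc}
For every $X\in\SH(\bbR)$, the fiber of $\ReB(sc(X))\to ec(X)$ is rational and has trivial geometric fixed points. In particular, if $X$ is slice complete, then $\ReB X\to ec(X)$ is an equivalence after completing at any prime.
\end{thm}

\begin{proof}
Let $\ell=\lim_qf_qX$. The fiber in question is the suspension of the fiber $D$ of $\ReB\ell\to L(X)$. Let $x$ be $\omega$ or a positive integer. Since $\Phi\omega=0$, it suffices to show that $D$ is $x$-periodic.

Fix $w$, and let $K$ be $S^{0,w}$ or $\Sigma^{0,w}\Spec(\bbC)_+$. Consider the commutative square
\[
\begin{CD}
\map(K,f_w\ell)@>>>\lim_{q\geq w}\map(K,f_qX)\\
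@VVV @VVV\\
\map(\ReB K,\ReB f_w\ell)@>>>\map(\ReB K,L(X)).
\end{CD}
\]
The top map is an equivalence, because $K$ is $w$-effective. The vertical fibers are $\Delta(K,f_w\ell)$ and $\lim_{q\geq w}\Delta(K,f_qX)$. They are $x$-periodic by Proposition \ref{prop:compare}. So the bottom fiber is $x$-periodic. The two spectra $\ReB K$ generate $\SH_{C_2}$, and hence the fiber of $\ReB f_w\ell\to L(X)$ is $x$-periodic. The colimit of these fibers as $w\to-\infty$ is $D$.
\end{proof}

\section{Convergence of the $C_2$-effective spectral sequence}\label{sec:conv}

\subsection{Motivic homology and geometric fixed points}

We now relate the tower to $H_{*,*}X$. Write
\[
P_q=\Phi\ReB f_qX,\qquad B=\Phi\HF\simeq\bigvee_{i\geq0}\Sigma^iH\bbF_2.
\]
A tower of groups $\{A_q\}$ is \emph{pro-zero} if for every $q$ some transition map $A_r\to A_q$ is zero. A map of towers is a \emph{pro-isomorphism} if its kernel and cokernel are pro-zero. Pro-isomorphisms preserve $\lim$ and $\lim^1$.

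\begin{prop}\label{prop:homology}
Let $X$ be bounded below and let $c\in\bbZ$.
\begin{enumerate}
\item The towers $\{H_{c+q,q}X\}_q$ and $\{\pi_c(B\wedge P_q)\}_q$ are pro-isomorphic.
\item If $X$ is $n$-effective for some $n$, then $H_{c+w,w}X\cong\pi_c(B\wedge\Phi\ReB X)$ for $w\ll0$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), consider the maps of towers
\[
H_{c+q,q}X\longleftarrow H_{c+q,q}(f_qX)\longrightarrow\pi_{c+q,q}(\HF\wedge\ReB f_qX)\longrightarrow\pi_c(B\wedge P_q).
\]
The middle map is an isomorphism by Theorem \ref{thm:HO}.

For the left map, it suffices to show that $\{H_{c+q,q}(f^{q-1}X)\}_q$ is pro-zero for every $c$. Fix $q$. The transition map from level $r$ factors through $H_{c+r,r}(f^{q-1}X)$. The spectrum $f^{q-1}X$ is bounded below and $\MF$ is of finite type. So there is a map $K\to\MF$, with $K$ compact, such that
\[
[\Sigma^{c+r,r}K^\vee,f^{q-1}X]=\pi_{c+r,r}(K\wedge f^{q-1}X)\to H_{c+r,r}(f^{q-1}X)
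\]
is onto for all $r$. For large $r$, the spectrum $\Sigma^{c+r,r}K^\vee$ is $q$-effective, and the source is zero.

For the right map, it suffices to show that $\{\pi_{c+q,q}(\EC\wedge\HF\wedge\ReB f_qX)\}_q$ is pro-zero for every $c$. The transition map from level $r$ factors through $\pi_{c+q,q}(\EC\wedge\HF\wedge\ReB f_rX)$. This is zero for large $r$, by Lemma \ref{lem:conn} and \eqref{eq:isotropy}.

For (2), Theorem \ref{thm:HO} gives $H_{c+w,w}X\cong\pi_{c+w,w}(\HF\wedge\ReB X)$ for $w\leq n$. Since $U\ReB X$ is bounded below by Lemma \ref{lem:conn}, we conclude by \eqref{eq:isotropy}.
\end{proof}

\subsection{The $\eta$-completion}

Suppose that $X$ is effective. Then $\eta^{q+1}\colon\Sigma^{q+1,q+1}f^qX\to f^qX$ is null for $q\geq 0$, because its source is $(q+1)$-effective. So each $\ReB f^qX$ is $\eta$-complete, and hence so is $ec(X)$. This gives a natural map $(\ReB X)^\wedge_\eta\to ec(X)$.

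\begin{thm}\label{thm:eta}
For a bounded below $X\in\SH(\bbR)$, the following are equivalent:
\begin{enumerate}
\item $H_{*,*}X$ is derived $\rho$-complete.
\item $\ReB X\to ec(X)$ is an equivalence after $\eta$-completion.
\item $\ReB X\to ec(X)$ is an equivalence after $2$-completion.
\end{enumerate}
If $X$ is also effective, they hold if and only if $(\ReB X)^\wedge_\eta\to ec(X)$ is an equivalence.
\end{thm}

\begin{proof}
By Lemma \ref{lem:conn} and \eqref{eq:isotropy}, we have $\lim_q(\EC\wedge\ReB f_qX)\simeq0$. So $L(X)\simeq\lim_q(\tEC\wedge\ReB f_qX)$. This spectrum has trivial underlying spectrum, and its geometric fixed points are $P=\lim_qP_q$. Since $\Phi\eta=\pm2$, each of (2) and (3) is equivalent to $P/2\simeq0$.

The spectra $P_q$ are uniformly bounded below. So $P$ is bounded below, and $P/2\simeq0$ if and only if $B\wedge P\simeq0$. Also $B$ has a CW structure with finite skeleta, so $B\wedge P\simeq\lim_q(B\wedge P_q)$. By Proposition \ref{prop:homology}(1) and the Milnor sequence, this limit vanishes exactly when (1) holds. The last statement follows because $ec(X)$ is $\eta$-complete for effective $X$.
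\end{proof}

\begin{eg}
Let $X=\bigvee_{n\geq0}S^{n,n}$, which is very effective and cellular. Then $H_{q,q}X=\bigoplus_{n\geq q}\bbF_2$ for $q\geq0$, and $\rho$ acts by the evident inclusions. This tower has $\lim^1=\prod\bbF_2/\bigoplus\bbF_2\neq0$. So $(\ReB X)^\wedge_\eta\to ec(X)$ is not an equivalence.
\end{eg}

\subsection{Strong convergence}

For effective $X$, the spectral sequence is concentrated in filtrations $q\geq0$, and it converges conditionally to $\pi_{*,*}ec(X)$. By \cite[Theorems 7.1 and 7.3]{Boa}, it converges strongly if and only if $\lim^1_rZ_r=0$ in each tridegree, where $Z_r\subset E_1$ is the subgroup surviving to $E_r$.

\begin{defn}
A tower of abelian groups $\{A_q\}$ is \emph{almost finite} if for every $q$ some transition map $A_r\to A_q$ has finite image.
\end{defn}

Almost finite towers satisfy the Mittag-Leffler condition. They are closed under subtowers, quotients and extensions, and hence under pro-isomorphisms. The Mittag-Leffler condition is itself closed under quotients and extensions.

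\begin{thm}\label{thm:strong}
Let $X$ be very effective. Suppose that for each $c$, the group $H_{c+w,w}X$ is finite for all but finitely many $w$. Then the $C_2$-effective spectral sequence converges strongly:
\[
E_1^{s,q,w}=\pi_{s,w}\ReB(s_qX)\Longrightarrow\pi_{s,w}\ReB(X^\wedge_\rho).
\]
The map $(\ReB X)^\wedge_\eta\to ec(X)\simeq\ReB(X^\wedge_\rho)$ is an equivalence if and only if no nonzero element of $H_{*,*}X$ is divisible by every power of $\rho$.
\end{thm}

\begin{proof}
Let $T_q=\Phi\ReB f^qX$. This is a connective spectrum, and there is a cofiber sequence $P_{q+1}\to\Phi\ReB X\to T_q$. By Proposition \ref{prop:homology}, the towers $\{\pi_c(B\wedge P_q)\}$ are almost finite and the groups $\pi_c(B\wedge\Phi\ReB X)$ are finite. So the towers $\{\pi_c(B\wedge T_q)\}$ are almost finite, and so are their summands $\{H_c(T_q;\bbF_2)\}$.

Fix $c$ and $m$. The group $\pi_c(T_q/2^m)$ does not change if the Moore spectrum $S/2^m$ is replaced by its $c$-th Postnikov section. That section is a finite extension of suspensions of $H\bbF_2$. So $\{\pi_c(T_q/2^m)\}_q$ is almost finite, and so is its subtower $\{\pi_c(T_q)/2^m\}_q$.

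Since $\eta^{q+1}$ is null on $f^qX$, the group $\pi_cT_q$ is killed by $2^{q+1}$. So each transition map $\pi_cT_r\to\pi_cT_q$ factors through the transition map $\pi_c(T_r)/2^{q+1}\to\pi_c(T_q)/2^{q+1}=\pi_cT_q$. It follows that $\{\pi_cT_q\}$ is almost finite.

Now consider the exact sequence of towers
\[
\pi_{s,w}(\EC\wedge\ReB f^qX)\to\pi_{s,w}\ReB f^qX\to\pi_{s-w}T_q.
\]
The left tower is eventually constant, by Lemma \ref{lem:conn} and \eqref{eq:isotropy}. The right tower is almost finite. Hence the middle tower is Mittag-Leffler. The group $Z_r^{s,q,w}$ consists of the classes whose image in $\pi_{s,w}\ReB f^qX$ lifts to $\pi_{s,w}\ReB f^{q+r-1}X$. So it is constant for large $r$, and the convergence is strong. Theorem \ref{thm:main} identifies the target.

Finally, each tower $\{H_{c+q,q}X\}_q$ is eventually finite, so its $\lim^1$ vanishes. An inverse limit of nonempty finite sets is nonempty. So the limits of these towers vanish exactly when there is no nonzero infinitely $\rho$-divisible element. Now apply Theorem \ref{thm:eta}.
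\end{proof}

\begin{cor}\label{cor:ft}
Let $X$ be very effective and of finite type. Then the $C_2$-effective spectral sequence converges strongly to $\pi_{*,*}(\ReB X)^\wedge_\eta$.
\end{cor}

\begin{proof}
Fix $c$, and choose a compact $K\to X$ with $(c+2)$-connective cofiber. Then
\[
H_{c+w,w}X\cong H_{c+w,w}K=[\Sigma^{c+w,w}K^\vee,\MF]
\]
for all $w$. This vanishes for $w\gg0$, because $f_1\MF\simeq0$. For $w\ll0$, it is $\pi_c(B\wedge\Phi\ReB K)$ by Proposition \ref{prop:homology}(2). That group is finite, because $\Phi\ReB K$ is a finite spectrum. So both conditions of Theorem \ref{thm:strong} hold.
\end{proof}

\begin{rmk}
The corollary applies to $S$, to $Y_+$ for every smooth real variety $Y$, and to $\MGL$ and $\kgl$. Since $\eta$ acts as zero on $\MF$, the equivalence $\kq/\eta\simeq\kgl$ of \cite{ARO} embeds $H_{*,*}\kq$ in $H_{*,*}\kgl$. So $\kq$ also satisfies both conditions of Theorem \ref{thm:strong}. This recovers Kong's convergence theorem without computing any differential.
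\end{rmk}

\begin{eg}
The finiteness hypothesis cannot be omitted. Let $C_n$ be the cofiber of $\rho^n\colon S\to S^{n,n}$, and let $X=\bigvee_{n\geq1}\MF\wedge C_n$. The $n$-th summand has two nonzero slices, $s_0=\Sigma\MF$ and $s_n=\Sigma^{n,n}\MF$. Its generator in $E_1^{1,0,0}$ supports a $d_n$ differential with value $\rho^n\neq0$. Hence $Z_r^{1,0,0}=\bigoplus_{n\geq r}\bbF_2$, which has nonzero $\lim^1$. The spectral sequence does not converge strongly.
\end{eg}

\section{Rational counterexamples}\label{sec:ex}

In this section, we show that the rational error in Theorem \ref{thm:sc} does occur. Both examples are detected over $\bbC$. Let $i\colon\Spec\bbC\to\Spec\bbR$. The functors $i^*$ and $i_*$ are adjoint on both sides and preserve effective spectra. So they commute with limits and with $f_q$. Every $N\in\SH(\bbC)$ is naturally a retract of $i^*i_*N$.

We use the six functors on $\SH$, and continuity \cite{CD}: over a filtered union of rings, compact objects descend to a finite stage, and maps out of them are computed by the colimit over the stages. Fix a transcendence basis $\mathcal T$ of $\bbC$ over $\bbQ$, and distinct elements $t_1,t_2,\ldots\in\mathcal T$. Algebraic closures are taken in $\bbC$.

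\subsection{The realization of a slice completion}

The first example shows that $X^\wedge_\rho$ cannot be replaced by $sc(X)$ in Theorem \ref{thm:main}.

\begin{prop}\label{prop:exA}
For the very effective spectrum $X=\bigvee_{m\geq1}\Sigma^{m,m}\MZ$, the map $\ReB(sc(X))\to ec(X)$ is not an equivalence.
\end{prop}

\begin{proof}
We have $sc(X)=\prod_m\Sigma^{m,m}\MZ$ and $Uec(X)=\prod_m\Sigma^mH\bbZ$. The latter has $\pi_0=0$. Let $x\colon S\to sc(X)_\bbC$ be the map whose $m$-th component is the symbol $\{t_{m+1},\ldots,t_{2m}\}\in H^{m,m}(\Spec\bbC;\bbZ)$. We show that $\ReC x\neq0$.

Suppose otherwise. Write $sc(X)_\bbC$ as a filtered colimit of compact spectra. Then $x$ factors through a map $u\colon S\to K$ with $K$ compact and $\ReC u=0$. The pair $(K,u)$ is defined over $k=\overline{\bbQ(\mathcal T_0)}$ for a finite subset $\mathcal T_0\subset\mathcal T$. Choose $m$ such that $t_{m+1},\ldots,t_{2m}\notin\mathcal T_0$.

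By continuity, there is a smooth $k$-subalgebra $A\subset\bbC$, in which these $m$ elements are units, with the following property. For $V=\Spec A$, the symbol $V_+\to\Sigma^{m,m}\MZ$ factors through $V_+\wedge u$ in $\SH(k)$. Therefore its realization in $H^m(V(\bbC);\bbZ)$ is zero. Up to a nonzero scalar, this realization is represented by the form
\[
\dlog t_{m+1}\wedge\cdots\wedge\dlog t_{2m}.
\]
The form is nonzero, since the $t_j$ are algebraically independent over $k$. It has logarithmic poles on a normal crossings compactification of $V_\bbC$. Such forms inject into $H^m(V(\bbC);\bbC)$ by \cite[Corollaire 3.2.13]{Del}. This is a contradiction.
\end{proof}

\subsection{A slice complete spectrum which is not effective complete}

Let $k\subset\bbC$ be algebraically closed, and suppose that $\bbC=\overline{k(t)}$ with $t\notin k$. Let $e\colon\Spec\bbC\to\Spec k$. Then $\Spec\bbC$ is a cofiltered limit of connected affine curves $V$ which are \'etale over $\Spec k[t]$. The functor $e_*$ preserves colimits, since $e^*$ preserves compact objects.

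\begin{lemma}\label{lem:push}
The functor $e_*$ takes $(q+1)$-effective spectra to $q$-effective spectra.
\end{lemma}

\begin{proof}
For a variety $a\colon Z\to\Spec k$, set $M^c(Z)=a_*a^!S$. If $Z$ is smooth and projective, then $M^c(Z)\simeq Z_+$. A closed subvariety $Z'\subset Z$ gives a cofiber sequence $M^c(Z')\to M^c(Z)\to M^c(Z\setminus Z')$. By resolution of singularities and induction on dimension, $M^c(Z)$ is always effective.

It suffices to show that $e_*Y_+$ is $(-1)$-effective for $Y$ smooth and projective over $\bbC$. Spread $Y$ out to smooth projective maps $g\colon Y_V\to V$, and let $b\colon V\to\Spec k$. By continuity, $e_*Y_+\simeq\colim_Vb_*g_\#S$. We have $g_\#S\simeq g_*g^!S$, and $b^!S\simeq S^{2,1}$ because the tangent bundle of $V$ is trivial. Hence $b_*g_\#S\simeq\Sigma^{-2,-1}M^c(Y_V)$, which is $(-1)$-effective.
\end{proof}

\begin{lemma}\label{lem:null}
If $e_*N\simeq0$, then $[e^*K,f_{q+1}N]\to[e^*K,f_qN]$ is zero for all $K\in\SH(k)$ and all $q$.
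\end{lemma}

\begin{proof}
By Lemma \ref{lem:push}, $G=e_*f_{q+1}N$ is $q$-effective, and hence so is $e^*G$. Therefore
\[
[G,e_*f_qN]=[e^*G,f_qN]=[e^*G,N]=[G,e_*N]=0.
\]
So $e_*f_{q+1}N\to e_*f_qN$ is null.
\end{proof}

\begin{prop}\label{prop:N}
There is a spectrum $N\in\SH(\bbC)$ such that $e_*N\simeq0$, $f_2N\simeq0$, and $\pi_1\ReC f_0N\to\pi_1\ReC N$ is nonzero.
\end{prop}

\begin{proof}
Let $E$ be the elliptic curve $y^2=x(x-1)(x-t)$ over $\bbC$, and let $N_0=\MQ\wedge E_+$. Let $N_{j+1}$ be the cofiber of the counit $e^*e_*N_j\to N_j$, and set $N=\colim_jN_j$. The counit is split surjective after applying $e_*$. So the maps $e_*N_j\to e_*N_{j+1}$ are null, and $e_*N\simeq0$.

By duality, $[\Sigma^{s,w}Y_+,N_0]=H^{2-s,1-w}(Y\times E;\bbQ)$ for smooth $Y$. This vanishes for $w\geq2$, so $f_2N_0\simeq0$. The condition $f_2\simeq0$ is preserved by $e_*$, by adjunction. It is preserved by $e^*$, by continuity, since a smooth $\bbC$-scheme is a limit of smooth $k$-schemes. It is also preserved by colimits. Hence $f_2N\simeq0$.

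Since $N_0$ is effective, it remains to show that
\[
H_1(E(\bbC);\bbQ)=\pi_1\ReC N_0\to\pi_1\ReC N
\]
is injective. The fiber of $N_0\to N$ lies in the localizing subcategory generated by the image of $e^*$. So it is a filtered colimit of spectra $K$, each a finite extension of pullbacks of compact objects of $\SH(k)$. It suffices to show that every map $K\to N_0$ from such a $K$ is zero on $H_1(\ReC(-);\bbQ)$.

By continuity, we may spread out the extensions defining $K$, the curve $E$, and the map $K\to N_0$ over some $V$ on which $t(t-1)$ is invertible. Apply Betti realization over $V$ \cite{Ayo}, with rational coefficients. It commutes with pullbacks. So we obtain a map $\mathcal K\to\mathcal E$ of local systems on the connected curve $V(\bbC)$, whose stalk at the point $\Spec\bbC\to V$ is the map in question.

The local system $\mathcal K$ is an iterated extension of constant local systems. The local system $\mathcal E$ is the first homology of the Legendre family. Its monodromy group has finite index in $SL_2(\bbZ)$, because $\pi_1V(\bbC)\to\pi_1(\bbC\setminus\{0,1\})$ has image of finite index. So $\mathcal E$ has no nonzero constant subsystem, and $\mathcal K\to\mathcal E$ is zero.
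\end{proof}

\begin{thm}\label{thm:exB}
There is an effective, slice complete $\bbR$-motivic spectrum $X$ for which $\ReB X\to ec(X)$ is not an equivalence.
\end{thm}

\begin{proof}
Let $k_m=\overline{\bbQ(\mathcal T\setminus\{t_m\})}$. Let $N^{(m)}$ be the spectrum of Proposition \ref{prop:N} for $k=k_m$ and $t=t_m$. Set
\[
W=\bigvee_{m\geq1}\Sigma^{0,m}N^{(m)},\qquad\text{so that}\qquad f_qW=\bigvee_{m\geq1}\Sigma^{0,m}f_{q-m}N^{(m)}.
\]
The $m$-th summand of $f_qW$ vanishes for $q\geq m+2$.

We first show that $W$ is slice complete. A compact $K\in\SH(\bbC)$ is defined over a finitely generated field, and so over $k_m$ for all $m$ greater than or equal to some $m_0$. Let $q\geq m_0$, and consider $[K,f_{q+1}W]\to[K,f_qW]$. The summands of the source with $m<m_0$ vanish. The map is zero on the other summands by Lemma \ref{lem:null}. The same holds for all suspensions of $K$. So $\map(K,\lim_qf_qW)\simeq0$ for every compact $K$, and $\lim_qf_qW\simeq0$.

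Next let $I_q$ be the image of $\pi_1\ReC f_qW$ in $\pi_1\ReC W$. Then $I_q=\bigoplus_mI_{q,m}$, where $I_{q,m}=0$ for $q\geq m+2$. By Proposition \ref{prop:N}, we can choose $0\neq x_m\in I_{m,m}$. The partial sums of $\sum_mx_m$ define an element of $\lim_qI_0/I_q$. A lift to $I_0$ would have $m$-th component $x_m$ for every $m$, which is impossible in a direct sum. So $\lim^1_qI_q\neq0$. This group is a quotient of $\lim^1_q\pi_1\ReC f_qW$. By the Milnor sequence, $\lim_q\ReC f_qW\not\simeq0$.

Finally, let $X=i_*f_0W$. It is effective and slice complete. The spectrum $UL(X)$ has $\lim_q\ReC f_qW$ as a retract, so $L(X)\not\simeq0$.
\end{proof}

\begin{rmk}
A slice complete spectrum is $\rho$-complete, by Lemma \ref{lem:periodic}. So this example also shows that the boundedness hypothesis in Theorem \ref{thm:main} cannot be dropped, even for effective, slice complete spectra.
\end{rmk}

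\end{document}
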